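# A short proof of the characterization of exchangeable Lipschitz partition processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Crane's characterization of exchangeable Lipschitz partition processes by invariant measures on set-valued matrices. As printed, the characterization is false, because the law of a process does not determine its directing measure. We prove it in two corrected forms. The given directing measure has the stated properties exactly when the associated flow is exchangeable, and some directing measure has them exactly when the transition law is exchangeable. The first proof rests on one transposition and the second on one identity.

## 1. Introduction

Much of the theory of random partitions grew out of population genetics, through Ewens's sampling formula [7] and Kingman's coalescent [8]. Coalescent and fragmentation processes are now commonly built by letting the atoms of a Poisson point process act on the current state; see Bertoin [1]. Crane [3] carried this construction to labeled partitions with $k$ classes, allowing the atoms to be arbitrary Lipschitz maps. His main result [3, Theorem 4.1] asserts that such a process is exchangeable if and only if its directing measure is carried by *partition operators*, has finite rates, and is invariant under relabeling.

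That statement cannot be proved verbatim. Example 4.1 below gives one exchangeable process with three directing measures, two of which violate the conclusion. The gap is in the proof of [3, Proposition 4.1], where symmetry of the Poisson point process is inferred from symmetry of one trajectory. We prove both natural repairs, each as an equivalence.

The closest earlier work is Crane's own. The argument in [3] conjugates the point process, builds an involution that moves the overlap of two states to an initial segment, applies an ultrametric estimate, and identifies the resulting maps with matrices through a projective limit. Here one transposition does this work. It is an instance of the principle, also used by Crane and Towsner [4], that a map whose conjugates are all Lipschitz acts locally.

The existence of a suitable directing measure for an exchangeable transition law is known from the cut-and-paste representation [2], which covers all exchangeable consistent processes and continues to a Lévy–Itô decomposition; see also [4, 6]. We borrow from [2, Section 2.5] the idea of reading the periodic sequence $12\cdots k\,12\cdots k\cdots$ as the identity operator. No directing measure is given in [2], so the jump measure must first be assembled from finite-dimensional rates. We obtain it as an image of the measure at hand and read all its properties from the single identity (4.3). No measure extension or de Finetti-type theorem enters, and no result of these papers is used.

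### 1.1. The characterization: Overview

A directing measure $\varphi$ generates a flow of random maps $\Phi_t$, and the process started at $\lambda$ is $(\Phi_t(\lambda),\,t\ge0)$. Relabeling by a permutation $\sigma$ is a symmetry when

$$\Phi_t(\lambda)^\sigma\quad\text{and}\quad\Phi_t(\lambda^\sigma)$$

have the same law. Theorem 4.1 shows the following.

- This holds *jointly* in $\lambda$ if and only if $\varphi$ itself satisfies Crane's conditions. Thus no weaker hypothesis can give the printed conclusion.
- It holds for *each* $\lambda$ if and only if $\varphi$ can be replaced by a measure satisfying those conditions.
- The replacement is also possible under the printed hypothesis, exchangeability for one initial law, provided all $k$ classes can be occupied at once. For $k\ge3$ this proviso cannot be dropped.

### 1.2. Organization of the paper

Section 2 fixes notation, and Section 3 recalls the Poissonian construction. Section 4 contains the proof and the counterexamples. Section 5 treats discrete time, and Section 6 closes with some remarks.

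## 2. Preliminaries

### 2.1. Labeled partitions

Fix $k\ge1$ and write $[n]=\{1,\dots,n\}$. A *$k$-partition* is a map $\lambda:\mathbb N\to[k]$, with classes $\lambda^{-1}(1),\dots,\lambda^{-1}(k)$. We write $\mathcal L$ for the space of these maps and $\lambda_{|[n]}\in[k]^n$ for the restriction to $[n]$. All permutations $\sigma$ of $\mathbb N$ move only finitely many points, and $\lambda^\sigma:=\lambda\circ\sigma$.

A map $F:\mathcal L\to\mathcal L$ is *Lipschitz* if $F(\lambda)_{|[n]}$ depends only on $\lambda_{|[n]}$, for every $n$. It then induces maps $F_{[n]}:[k]^n\to[k]^n$. Let $\operatorname{Lip}$ be the set of Lipschitz maps and $I$ the identity. A *cylinder* is a subset of $\operatorname{Lip}$ in which membership is decided by $F_{[n]}$ for some $n$. The cylinders generate the $\sigma$-field on $\operatorname{Lip}$.

### 2.2. Partition operators

A map $F$ is *strongly Lipschitz* if

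$$\lambda(i)=\lambda'(i)\quad\Longrightarrow\quad F(\lambda)(i)=F(\lambda')(i)$$

for all $i,\lambda,\lambda'$. This says that $F(\lambda)(i)$ is a function of $i$ and $\lambda(i)$. Thus $F$ is given by a unique array $M:\mathbb N\times[k]\to[k]$, acting by

$$(M\lambda)(i):=M(i,\lambda(i)).$$

We call these maps *partition operators* and write $\mathcal M\subseteq\operatorname{Lip}$ for the set of them. They are the set-valued matrices of [3]: with $M_{ba}:=\{i:M(i,a)=b\}$, class $b$ of $M\lambda$ is $\bigcup_a\big(M_{ba}\cap\lambda^{-1}(a)\big)$.

The identity is the array $I(i,a)=a$, and $M_{[n]}$ is the restriction of the array to $[n]\times[k]$. Relabeling is defined by $M^\sigma(i,a):=M(\sigma(i),a)$, so that

$$(M\lambda)^\sigma=M^\sigma\lambda^\sigma. \tag{2.1}$$

**Lemma 2.1.** *Let $\mu$ be a measure on $\mathcal M$ with $\mu(\{I\})=0$. If*

$$\mu\{M:(M^\sigma)_{[n]}=B\}=\mu\{M:M_{[n]}=B\}<\infty$$

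*for all $n$ and all $B\ne I_{[n]}$, then $\mu$ is invariant under $M\mapsto M^\sigma$.*

*Proof.* On $\{M_{[m]}\neq I_{[m]}\}$, the measure $\mu$ and its image are finite and agree on cylinders, so they coincide there. These sets increase to $\mathcal M\setminus\{I\}$, and neither measure charges $I$. ∎

## 3. Lipschitz partition processes

### 3.1. Poissonian construction

A *directing measure* is a measure $\varphi$ on $\operatorname{Lip}$ with

$$\varphi(\{I\})=0\qquad\text{and}\qquad\varphi\{F:F_{[n]}\ne I_{[n]}\}<\infty\quad\text{for all }n. \tag{3.1}$$

Take a Poisson point process $\{(s,F^s)\}$ with intensity $ds\otimes\varphi$. Almost surely, for all $n$ and $t$, only finitely many atoms with $s\le t$ have $F^s_{[n]}\ne I_{[n]}$. Composing these restrictions in time order gives a map of $[k]^n$. The resulting maps are compatible in $n$, so they define $\Phi_t\in\operatorname{Lip}$. We call $(\Phi_t,\,t\ge0)$ the *flow*.

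For an initial state $\Lambda_0$ independent of the point process, the *Lipschitz partition process directed by $\varphi$* is $\boldsymbol\Lambda=(\Lambda_t,\,t\geq0)$, where $\Lambda_t:=\Phi_t(\Lambda_0)$.

### 3.2. Jump rates

The restriction of $\boldsymbol\Lambda$ to $[n]$ is a finite Markov chain with jump rates

$$Q_n(x,y):=\varphi\{F:F_{[n]}(x)=y\},\qquad x\ne y\in[k]^n. \tag{3.2}$$

Hence directing measures with the same rates $Q_n$ give the same transition law. The following standard computation transfers symmetries from the flow to $\varphi$.

**Lemma 3.1.** *If $A$ is a cylinder and $I\notin A$, then*

$$\varphi(A)=\lim_{t\downarrow0}t^{-1}\,\mathbb P\{\Phi_t\in A\}<\infty.$$

*Proof.* Let $A$ be decided by $F_{[n]}$, and put $r:=\varphi\{F_{[n]}\ne I_{[n]}\}$, so that $\varphi(A)\le r<\infty$. The number of atoms in $[0,t]$ with $F_{[n]}\neq I_{[n]}$ is Poisson with mean $rt$. If there are none, then $\Phi_t\notin A$. If there is exactly one, then $\Phi_t\in A$ precisely when that atom is in $A$. So $\mathbb P\{\Phi_t\in A\}=te^{-rt}\varphi(A)+O(t^2)$. ∎

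## 4. Exchangeable Lipschitz partition processes

The three conditions of [3, Theorem 4.1] on a measure $\mu$ on $\operatorname{Lip}$ are:

- **(C1)** $\mu$ is carried by $\mathcal M$;
- **(C2)** $\mu(\{I\})=0$ and $\mu\{M:M_{[2]}\ne I_{[2]}\}<\infty$;
- **(C3)** $\mu$ is invariant under $M\mapsto M^\sigma$ for every $\sigma$.

**Definition 4.1.** The *flow is exchangeable* if, for every $\sigma$,

$$\big(\Phi_t(\lambda)^\sigma\big)\;=_{\mathcal L}\;\big(\Phi_t(\lambda^\sigma)\big) \tag{4.1}$$

as families indexed by $(t,\lambda)$. The *transition law is exchangeable* if (4.1) holds for every $\sigma$ and each fixed $\lambda$, as processes in $t$. As in [3], the *process is exchangeable* if $(\Lambda_t^\sigma)=_{\mathcal L}(\Lambda_t)$ for every $\sigma$.

The first property implies the second. By conditioning on $\Lambda_0$, the second implies the third whenever $\Lambda_0$ is exchangeable.

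### 4.1. Exchangeable flows

**Proposition 4.1.** *A measure $\mu$ satisfying (C1)–(C3) is a directing measure, and its flow is exchangeable.*

*Proof.* By a union bound, (C3) and (C2),

$$\mu\{M_{[n]}\ne I_{[n]}\}\le n\,\mu\{M_{[1]}\ne I_{[1]}\}<\infty,$$

which gives (3.1). Now replace every atom $M$ by $M^\sigma$. By (C3), the new flow $\Phi'$ has the law of $\Phi$. Applying (2.1) atom by atom, on any $[n]$ containing the points moved by $\sigma$, gives $\Phi_t(\lambda)^\sigma=\Phi'_t(\lambda^\sigma)$ for all $t$ and $\lambda$. This proves (4.1). ∎

**Proposition 4.2.** *If the flow directed by $\varphi$ is exchangeable, then $\varphi$ satisfies (C1)–(C3).*

*Proof.* Suppose $\lambda(i)=\lambda'(i)$, and let $\sigma$ swap $1$ and $i$. Then $\lambda^\sigma$ and $\lambda'^\sigma$ agree at $1$. Since $\Phi_t$ is Lipschitz, so do $\Phi_t(\lambda^\sigma)$ and $\Phi_t(\lambda'^\sigma)$. By (4.1), $\Phi_t(\lambda)$ and $\Phi_t(\lambda')$ therefore agree at $i$ almost surely, and Lemma 3.1 gives

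$$\varphi\{F:F(\lambda)(i)\ne F(\lambda')(i)\}=0.$$

This set depends only on $i$, $\lambda_{|[i]}$ and $\lambda'_{|[i]}$, so there are countably many such sets. Outside their union, $F$ is strongly Lipschitz. This proves (C1), and (C2) is contained in (3.1).

It follows that $\Phi_t\in\mathcal M$ almost surely. Taking $\lambda$ in (4.1) to range over the $k$ constant sequences gives $\Phi_t^\sigma=_{\mathcal L}\Phi_t$ for every $\sigma$. Lemma 3.1 turns this into the hypothesis of Lemma 2.1, and (C3) follows. ∎

### 4.2. Exchangeable transition laws

Let $e:=12\cdots k\,12\cdots k\cdots\in\mathcal L$. For $F\in\operatorname{Lip}$, cut $F(e)$ into consecutive blocks of length $k$ to obtain a partition operator:

$$M^F(i,a):=F(e)\big(k(i-1)+a\big). \tag{4.2}$$

The map $F\mapsto M^F$ is measurable, since $M^F(i,a)$ is decided by $F_{[ki]}$.

**Proposition 4.3.** *Suppose the transition law directed by $\varphi$ is exchangeable. Let $\mu$ be the image of $\varphi$ under $F\mapsto M^F$, with any mass at $I$ removed. Then $\mu$ satisfies (C1)–(C3) and directs the same transition law.*

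*Proof.* We claim that, for $x\ne y\in[k]^n$ and any $i_1,\dots,i_n$ such that the pairs $(i_r,x_r)$ are distinct,

$$\mu\{M:M(i_r,x_r)=y_r\text{ for all }r\le n\}=Q_n(x,y). \tag{4.3}$$

Choose $\sigma$ with $\sigma(r)=k(i_r-1)+x_r$ for $r\le n$, so that $e^\sigma$ begins with $x$. The set in (4.3) excludes $I$. Its measure is therefore

$$\varphi\{F:F(e)^\sigma\text{ begins with }y\}=\varphi\{F:F(e^\sigma)\text{ begins with }y\}=Q_n(x,y),$$

where the first equality is Lemma 3.1 applied to (4.1) with $\lambda=e$. This proves the claim.

Condition (C1) holds by construction. Let the pairs in (4.3) list $[m]\times[k]$. Then each set $\{M_{[m]}=B\}$ with $B\neq I_{[m]}$ has finite measure, which gives (C2). The right side of (4.3) does not involve the $i_r$, so it is unchanged when they are permuted within $\mathbb N$, and Lemma 2.1 gives (C3). Finally, with $i_r=r$, (4.3) says that $\mu$ has the jump rates $Q_n$. ∎

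### 4.3. The characterization

**Theorem 4.1.** *Let $\boldsymbol\Lambda$ be a Lipschitz partition process directed by $\varphi$.*

**(a)** *Its flow is exchangeable if and only if $\varphi$ satisfies (C1)–(C3).*

**(b)** *Its transition law is exchangeable if and only if that law is directed by some measure satisfying (C1)–(C3).*

**(c)** *Suppose that, for some fixed $s\ge0$, all $k$ classes of $\Lambda_s$ are non-empty with positive probability. Then $\boldsymbol\Lambda$ is exchangeable if and only if it has the law of a process with an exchangeable initial state and a directing measure satisfying (C1)–(C3).*

*Proof.* All three "if" statements follow from Proposition 4.1 and the implications after Definition 4.1. The converses in (a) and (b) are Propositions 4.2 and 4.3.

For the converse in (c), let $\boldsymbol\Lambda$ be exchangeable. Then $\Lambda_0$ is exchangeable, so by (b) it suffices to show that the transition law is exchangeable.

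For fixed $a\in[k]$ and $m\ge1$, the infinitely many events $\{\Lambda_s^{-1}(a)=S\}$ with $\#S=m$ are disjoint and equally likely, hence null. So with positive probability every class of $\Lambda_s$ is infinite. On that event, any given $x\in[k]^n$ occurs as a subsequence of $\Lambda_s$. There are countably many choices of positions, so exchangeability gives $\mathbb P\{\Lambda_{s|[n]}=x\}>0$.

Every transition probability of the restricted chain can therefore be written as

$$p^n_t(x,y)=\mathbb P\{\Lambda_{s+t|[n]}=y\mid\Lambda_{s|[n]}=x\}.$$

Exchangeability of $\boldsymbol\Lambda$ gives $p^n_t(x^\sigma,y^\sigma)=p^n_t(x,y)$ for all permutations $\sigma$ of $[n]$. As $n$ is arbitrary, the transition law is exchangeable. ∎

### 4.4. Examples: The corrections are necessary

The examples play no part in the proof. The first reflects the familiar fact that a flow is not determined by the motion of one point; see, for example, [5].

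**Example 4.1 (One process, three directing measures).** Let $k\ge2$, add labels modulo $k$, and let $U_1,U_2,\dots$ be independent and uniform on $[k]$. Define random Lipschitz maps by

$$F(\lambda)(i):=U_i+\lambda(1),\qquad G(\lambda)(i):=U_i+\lambda(1)\mathbf 1\{i=1\},\qquad H(\lambda)(i):=U_i.$$

None is ever the identity, and each sends every fixed $\lambda$ to an i.i.d. uniform sequence. Their laws are therefore directing measures with the same rates $Q_n(x,y)=k^{-n}$. From an i.i.d. uniform initial state, all three give the same exchangeable process, which is resampled afresh at rate $1$.

The law of $H$ satisfies (C1)–(C3). The map $F$ is never strongly Lipschitz, since $F(\lambda)(2)$ changes with $\lambda(1)$, so its law violates (C1). The map $G$ is a partition operator, but $G(1,\cdot)$ is a bijection while $G(2,\cdot)$ is constant, so its law violates (C3). Thus Proposition 4.1 and Theorem 4.1 of [3] fail as printed.

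**Example 4.2 (The proviso in (c)).** Let $k\ge3$, let $U$ be uniform on $\{1,2\}$, and let $\varphi$ be the law of the Lipschitz map

$$F(\lambda)(i):=\begin{cases}U,&\lambda(i)=\lambda(1),\\3-U,&\text{otherwise.}\end{cases}$$

To generate $\Lambda_0$, choose two of the labels $1,2,3$ uniformly, and assign one of them to each element by independent fair coin tosses. If $\lambda$ uses at most two labels, then $F(\lambda)$ is uniform over the two $\{1,2\}$-valued sequences with the same unlabeled blocks as $\lambda$. This rule commutes with permutations, so $\boldsymbol\Lambda$ is exchangeable.

Suppose a directing measure $\mu$ carried by $\mathcal M$ gave a process with the same law. Every word using at most two of the labels $1,2,3$ has positive probability at time $0$, so $\mu$ has the same jump rates as $\varphi$ from these words. From such a word, elements with different labels never receive the same label, and no element moves to a label outside $\{1,2\}$.

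Apply this to the words $121$, $113$ and $223$. For $\mu$-almost every $M$, the values $M(1,1)$, $M(2,2)$, $M(3,3)$ are pairwise distinct, and the first two lie in $\{1,2\}$. Hence $\mu\{M(3,3)\in\{1,2\}\}=0$. But element $3$ moves from label $3$ into $\{1,2\}$ at rate $1$, a contradiction.

The obstruction is the classical one of pairwise marginals on a triangle that admit no joint law; compare Vorob'ev [9].

## 5. Discrete-time processes

Let $\varphi$ now be any probability measure on $\operatorname{Lip}$, and put $\Phi_m:=F_m\circ\cdots\circ F_1$, where $F_1,F_2,\dots$ are i.i.d. with law $\varphi$.

**Corollary 5.1.** *Theorem 4.1 holds in discrete time, with (C2) replaced by the requirement that the measure have total mass one.*

*Proof.* Replace Lemma 3.1 by the equality $\varphi(A)=\mathbb P\{\Phi_1\in A\}$, which holds for every cylinder. Keep the mass at $I$ in Proposition 4.3, and allow $y=x$ in (3.2) and (4.3). Invariance now follows because probability measures that agree on all cylinders are equal. The remaining steps are unchanged. ∎

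## 6. Concluding remarks

Both forms of the characterization recover an operator by evaluating a random map. In Proposition 4.2 the map is evaluated at several states, so the hypothesis must control their joint motion, and the conclusion concerns $\varphi$ itself. In Proposition 4.3 it is evaluated only at $e$, so the transition law suffices, but the measure may change.

We have not addressed the finer structure of the measure $\mu$. Its decomposition into single-element jumps and jumps governed by random stochastic matrices is given in [2].
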